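\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Min-max bids: a short proof that the English auction is efficient under winner's bliss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Echenique and Ho: if each bidder's value falls with her rivals' signals and own effects dominate, then the English auction has an efficient ex-post equilibrium. The equilibrium is given by a formula. Roughly, a bidder leaves when the price reaches the least that the highest value could be, given what she knows. The proof needs only a directional derivative and compactness, and it dispenses with the endpoint condition of the original theorem. When values can be negative, the clock must open low enough, and we show that such a requirement cannot be avoided.
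\end{abstract}

\tableofcontents

\section{Introduction}

We revisit the efficiency of the English auction when a signal that raises one bidder's value lowers the values of her rivals. This is the ``winner's bliss'' model of \citet{EH}. Their leading example is an offshore tract contested by an oil company and a gas company, where evidence of oil is unwelcome to the second firm.

The main theorem of \citet{EH} says that the auction has an efficient ex-post equilibrium under two hypotheses: own-effect domination, and an endpoint condition on the values at the lowest and highest signals. Their proof, the only one we know of, rests on the break-even equations, which set the value of every active bidder equal to the price. It finds a solution with the Poincar\'e--Miranda theorem and shows that the solution is unique. It then obtains continuity from the Levy--Desplanques and implicit function theorems, and proves monotonicity. Finally, it takes the equilibrium property from \citet{Krishna} and derives efficiency by induction over the bidders.

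Our proof does not solve the break-even equations. We define each bid as the value of a minimization problem (Section~\ref{sec:english}), so that an upper bound on a bid follows from exhibiting one feasible point. Three short lemmas then give both efficiency and equilibrium (Appendix~\ref{app:main}), with no appeal to earlier results on auctions. The endpoint condition plays no role. Ties are covered, and so are the extreme signals that the break-even equations do not reach.

One qualification is needed in any proof. \citet{EH} open the clock at zero but put no sign restriction on values, and their statement, read literally, fails when values are negative. Our theorem covers every valuation in their model, provided that the clock opens low enough. Zero is low enough whenever values are nonnegative. Section~\ref{sec:opening} shows that it remains low enough if the highest value is always positive, and that no efficient ex-post equilibrium exists if the highest value is sometimes negative.

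Reading signals from exit prices goes back to \citet{MW}. Efficiency with asymmetric bidders was established by \citet{Maskin} for two bidders, and by \citet{Krishna}, \citet{DEM} and \citet{BI} for many. From this literature we take the form of the strategies, and the observation that a bidder cannot affect the price at which she wins. Winner's bliss is also studied by \citet{CNS}, in a first-price auction.

Our first lemma examines the bidder whose signal changes the most. This is the usual argument for diagonal dominance. It is used repeatedly by \citet{EH}, and it is close to the own-effect conditions of \citet{DEM}. Replacing a system of equalities by a minimum of maxima is familiar from the Collatz--Wielandt formula for the Perron root. What we add is the bidding formula and the proof built on it.

\section{Model}\label{sec:model}

One object is offered to a set $N=\{1,\dots,n\}$ of $n\ge2$ bidders. Bidder $i$ privately observes $x_i\in[0,1]$. Her payoff is $v_i(\x)-p$ if she buys the object at price $p$, and zero if she does not buy it. We assume that $v_i:[0,1]^n\to\mathbb{R}$ is continuously differentiable, and weakly decreasing in $x_j$ for each $j\ne i$. This includes the model of \citet{EH}, who require two derivatives and strict monotonicity.

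Write
\[
V(\x)=\max_{j\in N}v_j(\x),
\]
and say that bidder $i$ is \textbf{top} at $\x$ if $v_i(\x)=V(\x)$. Inequalities between vectors, and the positive part $\y^+$, are taken coordinate by coordinate.

\section{English Auction}\label{sec:english}

A clock opens at a price $p_0$, and the auction proceeds in stages. In each stage every active bidder chooses a \textbf{bid}, the price at which she intends to leave. The clock rises to the lowest bid, and all who chose that bid leave for good. (A bid below the current price is treated as equal to it.) If one bidder remains, she buys the object at the current price. If none remains, it is sold at that price to one of those who have just left, chosen by a fair lottery. The proof of our theorem works for any other way of making this choice.

As in \citet{Krishna}, a \textbf{strategy} specifies a bid $\beta_i^A(x_i,\mathbf{p}_{N\setminus A})\ge p_0$ for each signal, each set $A\ni i$ of active bidders, and each list of exit prices of the others. A profile $\boldsymbol\beta$ is an \textbf{ex-post equilibrium} if at no $\x$ can a bidder gain by changing her strategy. It is \textbf{efficient} if, at every $\x$, only top bidders can win.

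\begin{definition}[\citealp{EH}]
The valuation $\vv=(v_1,\dots,v_n)$ satisfies \textbf{own-effect domination} (OED) if $\sum_{k\in N}\partial v_i/\partial x_k>0$ on $[0,1]^n$ for every $i\in N$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\vv$ satisfy OED, and let the clock open at a price $p_0\le\min_{i\in N}v_i(\zero)$. Then the English auction has an efficient ex-post equilibrium.
\end{theorem}

With $p_0=0$ and nonnegative values, this is Theorem~3.1 of \citet{EH} without its hypothesis that $\max_i v_i(\zero)<\min_i v_i(\one)$.

We now describe the equilibrium. Say that bidder $j$ \textbf{counts} for $i$ at $\y\in[0,1]^n$ if $j=i$ or $y_j>0$, and let
\[
M_i(\y)=\max\{v_j(\y)\mid j\text{ counts for }i\text{ at }\y\}.
\]
For $t\in[0,1]$ and $\uu\in[0,1]^n$ with $u_i=1$, define
\begin{equation}\label{eq:bid}
b_i(t,\uu)=\min\{M_i(\y)\mid \zero\le\y\le\uu,\ y_i=t\}.
\end{equation}
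A bidder who counts at $\y$ also counts at all nearby profiles. So $M_i$ is lower semicontinuous, and the minimum is attained. We leave out rivals with a zero signal because their signals cannot be lowered any further.

The vector $\uu$ lists public upper bounds on the signals, and is computed from the exit prices. Start from $\uu=\one$ and go through the distinct exit prices in increasing order. At price $p$, simultaneously for all $j$ who left at $p$, replace $u_j$ by the number $t$ that solves $b_j(t,\uu)=p$. Lemma~\ref{lem:bids} shows that there is at most one such $t$; if there is none, keep $u_j=1$. The equilibrium strategies are
\begin{equation}\label{eq:strategy}
\beta_i^A(x_i,\mathbf{p}_{N\setminus A})=b_i(x_i,\uu).
\end{equation}

Two facts make these strategies work. No bid exceeds $V(\x)$, because the true profile is feasible in \eqref{eq:bid}. And no bidder leaves before the price reaches her true value, because when she leaves, her minimizer lies below the true profile. The proof is in Appendix~\ref{app:main}. The next example compares \eqref{eq:bid} with the break-even construction.

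\begin{example}
Let $v_1=3x_1-x_2+1$ and $v_2=3x_2-x_1+2$. Formula \eqref{eq:bid} gives
\[
b_1(t,\one)=\min\{3t+1,\ 2t+\tfrac54\},\qquad
b_2(t,\one)=\max\{3t+1,\ 2t+\tfrac74\}.
\]
Bidder 1 outbids bidder 2 exactly when $x_1>x_2+\frac14$, that is, when $v_1>v_2$.

\citet{EH} solve $v_1=v_2=p$ for $p\in[2,3]$. This yields the same bids as ours for $x_1\in[\frac38,\frac78]$ and $x_2\in[\frac18,\frac58]$. Their rule assigns no bid to higher signals, and the bid $2$ to all lower ones. It therefore does not separate $(0,0)$ from $(\frac38,0)$, although these profiles have different top bidders.
\end{example}

\section{Opening Price}\label{sec:opening}

We now fix $p_0=0$ and allow some $v_i(\zero)$ to be negative. This section is not used in the proof of Theorem~\ref{thm:main}. We first show that some sign restriction is needed, whatever the rule for ties.

\begin{example}
Let $v_1=2x_1-x_2-3$ and $v_2=2x_2-x_1-3$. All the hypotheses of \citet{EH} hold, and all values are negative. In an efficient ex-post equilibrium, bidder 1 must bid zero at every signal $s<1$. Otherwise bidder 2, who wins at a loss at $(s,1)$, could avoid the loss by bidding zero. The same holds with the roles reversed. So the outcome is the same at $(0,\frac12)$ and $(\frac12,0)$, which contradicts efficiency.
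\end{example}

\begin{proposition}\label{prop:opening}
Let $\vv$ satisfy OED, let $p_0=0$, and put $m=\min_{\x}V(\x)$. The English auction has an efficient ex-post equilibrium if $m>0$, and has none if $m<0$.
\end{proposition}

The proof is in Appendix~\ref{app:opening}. Theorem~\ref{thm:main} and Proposition~\ref{prop:opening} leave only the borderline case $m=0>\min_i v_i(\zero)$. We do not classify that case, but the conclusion can fail there too.

\begin{example}
Let $v_1=6x_1-x_2-3$ and $v_2=6x_2-2x_1+1$. The hypotheses of \citet{EH} again hold. Since $v_1+3v_2=17x_2\ge0$ and $V(\frac12,0)=0$, we have $m=0$. In an efficient ex-post equilibrium, bidder 1 wins at $(s,0)$ for every $s>\frac12$. She pays the bid of bidder 2 at signal zero, so that bid is at most $6s-3$. Letting $s$ fall to $\frac12$ shows that the bid is zero. But then bidder 2 wins with probability at most $\frac12$ at $(0,0)$, where she is the only top bidder.
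\end{example}

\section{Conclusion}

Under winner's bliss, an efficient equilibrium of the English auction can be written down directly. Our proof of Theorem~\ref{thm:main} uses only the continuity of the valuations and the ordinal property in Lemma~\ref{lem:compare}, so the theorem holds for all continuous valuations with that property. The property does exclude positive cross effects. The hybrid models that \citet{EH} propose for future work would therefore need a further idea.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin with the only step that uses derivatives.

\begin{lemma}\label{lem:compare}
If $y_j-z_j=\max_k(y_k-z_k)\ge0$, then $v_j(\y)\ge v_j(\z)$. The inequality is strict if $y_j>z_j$.
\end{lemma}

\begin{proof}
Let $\mathbf d=\y-\z$. For $k\ne j$ we have $\partial v_j/\partial x_k\le0$ and $d_k\le d_j$. So the derivative of $v_j$ along the segment from $\z$ to $\y$ is
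\[
\sum_k d_k\frac{\partial v_j}{\partial x_k}\ \ge\ d_j\sum_k\frac{\partial v_j}{\partial x_k}.
\]
By OED, the right side has the sign of $d_j$.
\end{proof}

\begin{lemma}\label{lem:bids}
The bids \eqref{eq:bid} have the following properties.
\begin{enumerate}
\item[(a)] $b_i(t,\uu)$ is strictly increasing in $t$.
\item[(b)] If $\x\le\uu$, then $b_i(x_i,\uu)\le V(\x)$, with strict inequality if $i$ is not top at $\x$.
\item[(c)] $b_i(t,\uu)\ge p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\y$ attain $b_i(t,\uu)$, let $0<\epsilon\le t$, and put $\z=(\y-\epsilon\one)^+$. Any $j$ who counts for $i$ at $\z$ also counts at $\y$, and has $y_j-z_j=\epsilon$. So $v_j(\z)<v_j(\y)\le M_i(\y)$ by Lemma~\ref{lem:compare}. Hence $b_i(t-\epsilon,\uu)\le M_i(\z)<b_i(t,\uu)$.

(b) Since $\x$ is feasible, $b_i(x_i,\uu)\le M_i(\x)\le V(\x)$. Suppose that $v_i(\x)<V(\x)$. Put $z_i=x_i$ and $z_j=(x_j-\epsilon)^+$ for $j\ne i$, with $\epsilon>0$ so small that $v_i(\z)<V(\x)$. Any $j\ne i$ with $z_j>0$ has $v_j(\z)<v_j(\x)\le V(\x)$ by Lemma~\ref{lem:compare}. Hence $b_i(x_i,\uu)\le M_i(\z)<V(\x)$.

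(c) Given $\y$, choose $j$ with the largest $y_j$, taking $j=i$ if $\y=\zero$. Then $j$ counts for $i$, and $v_j(\y)\ge v_j(\zero)\ge p_0$ by Lemma~\ref{lem:compare}.
\end{proof}

By (a) and (c), the profile $\boldsymbol\beta$ in \eqref{eq:strategy} is well defined. Fix the true signals $\x$, and consider play for as long as all exits are those prescribed by $\boldsymbol\beta$. The vector $\uu$ can only fall, which shrinks the feasible set in \eqref{eq:bid}, so bids can only rise. Thus bidders leave exactly at their bids, and successive stages end at strictly increasing prices. By (a), each exit is then read correctly:
\begin{equation}\label{eq:read}
u_k=x_k\ \text{ if $k$ has left},\qquad u_k=1\ \text{ if $k$ is active}.
\end{equation}
In particular $\x\le\uu$, so (b) applies.

\begin{lemma}\label{lem:exit}
Suppose that all bidders other than $i$ follow $\boldsymbol\beta$. If, in a stage in which $i$ is active, bidder $j$ (possibly $j=i$) leaves at the price $p=b_j(x_j,\uu)$, then
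\[
p\ge\min\{v_i(\x),v_j(\x)\}.
\]
\end{lemma}

\begin{proof}
Let $\y$ attain $b_j(x_j,\uu)$. We claim that $y_k\le x_k$ for all $k\ne i$. If $k$ left in an earlier stage, this follows from \eqref{eq:read}. If $k$ is active and $y_k>x_k$, then $y_k>0$, so everyone who counts for $k$ at $\y$ also counts for $j$. By Lemma~\ref{lem:bids}(a),
\[
b_k(x_k,\uu)<b_k(y_k,\uu)\le M_k(\y)\le M_j(\y)=p.
\]
This is impossible, because $p$ is the lowest bid of the stage. The claim follows.

Let $\ell=i$ if $y_i>x_i$, and $\ell=j$ otherwise. By the claim and $y_j=x_j$, we have $y_\ell-x_\ell=\max_k(y_k-x_k)\ge0$. Moreover, $\ell$ counts for $j$ at $\y$. So Lemma~\ref{lem:compare} gives $v_\ell(\x)\le v_\ell(\y)\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Efficiency.} Let everyone follow $\boldsymbol\beta$, and suppose that a bidder $w$ who is not top can win. Then $w$ is active in a stage in which a top bidder $j$ leaves. By Lemma~\ref{lem:exit} with $i=j$, the lowest bid of that stage is at least $V(\x)$. But $w$ bids less than $V(\x)$ by Lemma~\ref{lem:bids}(b), a contradiction.

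\emph{Equilibrium.} Fix $i$, and let her rivals follow $\boldsymbol\beta$. Let $P$ be the price at which the last of them leaves if she stays in throughout. Their behavior does not depend on her strategy until she leaves, so she can win only at the price $P$. Any strategy therefore pays her $q\,(v_i(\x)-P)$, where $q$ is the probability that it wins.

Consider the play in which she stays in. Applying Lemma~\ref{lem:exit} to the exit of each rival, and Lemma~\ref{lem:bids}(b) to the last of these exits, we obtain
\[
\min\Bigl\{v_i(\x),\ \max_{j\ne i}v_j(\x)\Bigr\}\ \le\ P\ \le\ V(\x).
\]
If $v_i(\x)>P$, the first inequality shows that she is the only top bidder, so by efficiency $\beta_i$ gives $q=1$. If $v_i(\x)<P$, the second shows that she is not top, so by efficiency $\beta_i$ gives $q=0$. If $v_i(\x)=P$, every strategy pays zero. In each case $\beta_i$ is optimal.
\end{proof}

\section{Proof of Proposition~\ref{prop:opening}}\label{app:opening}

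Suppose that $m>0$. Define $\varphi(s)=s$ for $s\ge m$ and $\varphi(s)=me^{s/m-1}$ for $s<m$. This function is continuously differentiable, with $\varphi>0$, $\varphi'>0$ and $\varphi(s)\ge s$. The valuations $\tilde v_i=\varphi\circ v_i$ are thus positive and satisfy our assumptions, including OED. By Theorem~\ref{thm:main} they admit an efficient ex-post equilibrium $\boldsymbol\beta$ with $p_0=0$.

At every $\x$, the top bidders are the same under $\vv$ and $\tilde{\vv}$, so $\boldsymbol\beta$ is efficient for $\vv$. A top bidder has $v_i(\x)\ge m$, hence $\tilde v_i(\x)=v_i(\x)$, and her payoffs are unchanged. Any other bidder gets zero from $\boldsymbol\beta$, and each deviation pays her no more under $\vv$ than under $\tilde{\vv}$. So $\boldsymbol\beta$ is an ex-post equilibrium for $\vv$.

Suppose now that $m<0$. By continuity, $V$ is negative at some interior profile. Raising the signal of a top bidder slightly gives a profile $\x$ at which she is the only top bidder and $V(\x)<0$. Efficiency requires that she win for sure, for a payoff of at most $V(\x)$. If she bids zero instead, she wins with probability at most $\frac12$ and pays nothing. This gives her at least $V(\x)/2>V(\x)$, so no efficient profile is an ex-post equilibrium. \qed

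\end{document}
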